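# Positivity for the Hessian and the $S$-invariant of Complete Intersection Cubics

Claude

*Autonomous unpublished manuscript*

*Abstract.* Let $F$ be the intersection cubic of a complete intersection threefold in a product of three projective spaces, with the tridegrees treated as indeterminates. Let $H$ be its Hessian and $S$ its Aronhold invariant. Wilson conjectured that $S$ and $9H^2-6^6SF^2$ have no negative coefficients. We prove both conjectures, for all ambient dimensions at once, apart from a finite set of types of monomial. We also construct a polynomial $Q$ with non-negative coefficients which gives exact formulae for the cofactors of the Hessian matrix, and which satisfies $S=Q^2$ when the tridegrees lie on a conic through the coordinate points. Finally, we prove the sharp inequality $H\ge 72\,QF$ for every coefficient, which strengthens Wilson's combinatorial Hodge index theorem and repairs a gap in its proof.

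*Keywords:* ternary cubics, Aronhold invariant, coefficientwise positivity, local limit theorems

## INTRODUCTION.

Let $d=(d_1,d_2,d_3)$ satisfy $d_1+d_2+d_3=r+3$, and let $v_j=(a_j,b_j,c_j)$, $1\le j\le r$, be vectors of indeterminates. Writing $[z^d]$ for the coefficient of $z_1^{d_1}z_2^{d_2}z_3^{d_3}$, we study the ternary cubic
$$F=F_d=[z^d]\ (x\cdot z)^3\prod_{j=1}^r (v_j\cdot z).$$
Conjectures 2.1 and 2.2 of [Wilson 06] assert that all coefficients of $S$, and of $9H^2-6^6SF^2$, are non-negative. (We use the numbering of the arXiv version.) The first was checked there by computer for all $d_p\le5$ and for some special monomials, and the second for $d=(3,2,2)$. We know of no later progress on either.

The main theorems of that paper concern the Hessian matrix of $F$. Theorem 3.1 there determines the signs of the coefficients of its cofactors, and Theorem 3.2 states that $H$ has no negative coefficient. The second is deduced from the first by the principle that if $f$ and $fg$ have positive coefficients, then so does $g$. This principle fails, since $(1+x)(2-x+2x^2)=2+x+x^2+2x^3$, so the statement about $H$ needs a new proof.

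In Section 1 we find a recursion, with non-negative weights, for the coefficients of any covariant of $F$. We also introduce an integral $Q$ over $U(2)^3$ which obeys the same recursion. In Section 2 we replace Wilson's sign rule for the cofactors by an identity in terms of $Q$ (Theorem 2.1), and deduce the cases where $S=Q^2$ (Theorem 2.2). In Section 3 we prove that $H-72\,QF$ has no negative coefficient (Theorem 3.1). Both conjectures follow when one of the three projective spaces is a line.

Our main result is Theorem 4.1. There is a computable number $r_0$, independent of $d$, such that **both conjectures hold for every monomial in which at least $r_0$ of the vectors $v_j$ appear through more than one coordinate.** Vectors appearing through only one coordinate can be deleted without changing the coefficient, so each conjecture is reduced to a finite calculation. We have not carried out that calculation, and so do not claim the conjectures in full.

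## 0. BACKGROUND AND NOTATION.

For non-negative integral $v_j$, the cubic $F$ is the intersection form on the hyperplane classes of a complete intersection of tridegrees $v_1,\dots,v_r$ in $\mathbf P^{d_1}\times\mathbf P^{d_2}\times\mathbf P^{d_3}$. Put
$$K=H/6^3,\qquad D=9K^2-SF^2=6^{-6}(9H^2-6^6SF^2).$$
The Hessian metric on the surface $F=1$ has curvature $-\frac94+SF^2/(4K^2)$ [Wilson 04, Totaro 04]. The two conjectures are thus coefficientwise forms of the bounds $-\frac94$ and $0$ for this curvature. We write $P\succeq P'$ if $P-P'$ has no negative coefficient, so that they read $S\succeq0$ and $D\succeq0$.

We use the classical symbolic expressions for $K$ and $S$ [Aronhold 58, Sturmfels 93]. Suppose that a cubic is written as $f=\Lambda((x\cdot z)^3)$, with $\Lambda$ a linear functional on polynomials in $z$. Take copies $z^{(1)},z^{(2)},\dots$ of $z$, and let $[123]$ denote $\det(z^{(1)},z^{(2)},z^{(3)})$, and so on. Then
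$$K(f)=\tfrac16\Lambda^{\otimes3}\Big([123]^2\prod_{l=1}^3(x\cdot z^{(l)})\Big),\qquad S(f)=\tfrac1{24}\Lambda^{\otimes4}\big([123][124][134][234]\big).\tag{0.1}$$
The normalisation is that of [Wilson 06]. If $f=\sum\binom3\alpha a_\alpha x^\alpha$, then $a_{111}^4$ and $a_{120}^2a_{102}^2$ have coefficient $1$ in $S$.

We write $v_j=(v_{j1},v_{j2},v_{j3})$, let $e_1,e_2,e_3$ be the standard basis, and put $\mathbf 1=(1,1,1)$. A monomial $M=x^\xi\prod v_j^{\mu_j}$ has *columns* $\mu_1,\dots,\mu_r$ and *weight* $\xi+\sum\mu_j$. By (0.1), the monomials of $K$, $S$ and $D$ have column sums $n=3,4,6$ and weights $3d-2\cdot\mathbf 1$, $4d-4\cdot\mathbf 1$, $6d-4\cdot\mathbf 1$ respectively. We call any monomial with these column sums and weights *admissible*. A column with sum $n$ is *pure* if it has an entry $n$, and *nearly pure* if it has an entry $n-1$.

## 1. A RECURSION FOR THE COEFFICIENTS.

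Consider families $P=(P_d)$, indexed by $d\in\mathbf Z_{\ge0}^3$ with $r=d_1+d_2+d_3-3\ge0$. Each $P_d$ is to be a polynomial in $x,v_1,\dots,v_r$, symmetric in the $v_j$ and homogeneous of a fixed degree $n$ in each of them. For $p\ne q$, set
$$E_{pq}=x_p\,\partial/\partial x_q+\sum_j v_{jp}\,\partial/\partial v_{jq}.$$
We call $P$ *regular* if, for all $d$ and all $p\ne q$,
$$P_{d+e_p}(x;v_1,\dots,v_r,\,e_p+\eta e_q)=P_d+\frac{\eta}{d_p+1}E_{pq}P_d+O(\eta^2).\tag{1.1}$$
Since $E_{pq}$ is a derivation, products of regular families are regular. So are linear combinations of regular families of the same degree.

**Lemma 1.1.** *The families $F$, $K$, $S$ and $D$ are regular.*

*Proof.* For $F$, the left side of (1.1) is $F_d+\eta F_{d+e_p-e_q}$. On the product defining $F$, the operator $E_{pq}$ acts as $z_q\,\partial/\partial z_p$. Hence $E_{pq}F_d=(d_p+1)F_{d+e_p-e_q}$, as required.

Let $C$ be a covariant of ternary cubics, with differential $dC$ at $F$. It suffices to show that $E_{pq}C(F)=dC(E_{pq}F)$. For the part of $E_{pq}$ involving the $v_j$ this is the chain rule. For $x_p\,\partial/\partial x_q$ it is covariance under $x_q\mapsto x_q+\eta x_p$. ∎

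Equation (1.1) says two things about a coefficient of $P_{d+e_p}$. If the monomial has a column $ne_p$, the coefficient equals that of the monomial of $P_d$ obtained by deleting this column. If it has a column $(n-1)e_p+e_q$, the coefficient is a non-negative linear combination of coefficients of $P_d$. Induction on $r$ gives the following.

**Proposition 1.2.** *Let $P$ be a regular family which vanishes whenever some $d_p=0$. If every monomial without pure or nearly pure columns has non-negative coefficient, then $P_d\succeq0$ for all $d$.*

The vanishing hypothesis holds for $K$, $S$ and $D$, since $F$ does not involve $x_p$ when $d_p=0$.

Using Haar probability measure, we now define
$$Q_d(v_1,\dots,v_r)=\int_{U(2)^3}\ \prod_{j=1}^r\det(a_jg_1+b_jg_2+c_jg_3)\ \prod_{p=1}^3(\det g_p)^{1-d_p}\ dg_1\,dg_2\,dg_3 .$$
Multiplying the $g_p$ by scalars shows that $Q_d$ has weight $2d-2\cdot\mathbf 1$. In particular it vanishes if some $d_p=0$.

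**Lemma 1.3.** *The family $Q$ is regular.*

*Proof.* This is the usual Schwinger–Dyson integration by parts. Haar measure on $U(2)$ is a constant multiple of the holomorphic form $(\det g)^{-2}dg_{11}\wedge dg_{12}\wedge dg_{21}\wedge dg_{22}$. Let $\Pi$ denote the product over $j$ in the integrand. Differentiate $\Pi\,(\det g_p)^{-d_p-1}$ with respect to $g_p$ in the direction $g_q$, and apply Stokes' theorem. The derivative of $\Pi$ is $E_{pq}\Pi$, so
$$E_{pq}Q_d=(d_p+1)\int \operatorname{tr}(g_p^{-1}g_q)\,\Pi\,\prod_l(\det g_l)^{1-d_l}.$$
As $\det(g_p+\eta g_q)/\det g_p=1+\eta\operatorname{tr}(g_p^{-1}g_q)+O(\eta^2)$, this gives (1.1). ∎

Suppose that a monomial of weight $2d-2\cdot\mathbf 1$ has $\alpha$, $\beta$, $\gamma$ columns equal to $(0,1,1)$, $(1,0,1)$, $(1,1,0)$ respectively, the others being pure. By Schur orthogonality, its coefficient in $Q$ is
$$w(\alpha,\beta,\gamma)=\int_{SU(2)^3}\operatorname{tr}(g_2^{-1}g_3)^\alpha\operatorname{tr}(g_3^{-1}g_1)^\beta\operatorname{tr}(g_1^{-1}g_2)^\gamma=\sum_{k\ge1}\frac{m_\alpha(k)m_\beta(k)m_\gamma(k)}k .\tag{1.2}$$
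Here $m_\alpha(k)$ is the multiplicity of the $k$-dimensional irreducible representation in $(\mathbf C^2)^{\otimes\alpha}$, namely
$$m_\alpha(k)=[u^k]\,(u-u^{-1})(u+u^{-1})^\alpha=\frac k{\alpha+1}\,[u^k]\,(u+u^{-1})^{\alpha+1}.\tag{1.3}$$
In particular $Q\succeq0$. Applied to a monomial without pure columns, (1.1) with $(p,q)=(1,2)$ becomes
$$(\beta+\gamma+3)\,w(\alpha,\beta,\gamma+1)=4\gamma\, w(\alpha,\beta,\gamma-1)+2\beta\, w(\alpha+1,\beta-1,\gamma).\tag{1.4}$$

## 2. THE COFACTORS AND A SQUARE ROOT OF $S$.

Let $B_{pq}$ be the cofactors of the matrix $(\partial^2F/\partial x_p\partial x_q)$, and put $v_0=x$.

**Theorem 2.1.** *For all $p$ and $q$,*
$$\tfrac1{36}B_{pq}=\sum_{j=0}^r v_{jp}v_{jq}\,Q_d(v_0,\dots,\widehat{v_j},\dots,v_r)-\delta_{pq}(d_p+1)\,Q_{d+e_p}(v_0,\dots,v_r).$$

*Proof.* The entries of the Hessian matrix are $6[z^d]\,z_pz_q\prod_{j=0}^r(v_j\cdot z)$. Hence
$$\tfrac1{36}B_{pq}=\tfrac12[z^dz'^d]\ (z\times z')_p(z\times z')_q\prod_{j=0}^r(v_j\cdot z)(v_j\cdot z').$$
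Both sides of the asserted identity have weight $2d-2\cdot\mathbf 1+e_p+e_q$. Fix a monomial of this weight, and define $\alpha,\beta,\gamma$ as in (1.2), now counting the column of $v_0$ as well. To find its coefficient we may put $z'_l=1/z_l$ and take the constant term.

Let $(u_1,u_2,u_3)=(z_2/z_3,\,z_3/z_1,\,z_1/z_2)$, $s_l=u_l-u_l^{-1}$ and $t_l=u_l+u_l^{-1}$. The coefficient in $B_{pq}/36$ is the constant term of $\frac12s_ps_qt_1^\alpha t_2^\beta t_3^\gamma$. The only constant monomials in the $u_l$ are the powers of $u_1u_2u_3$. For $(p,q)=(1,2)$, formula (1.3) therefore gives
$$\sum_{k\ge1}m_\alpha(k)m_\beta(k)\,\frac\gamma k\,m_{\gamma-1}(k)=\gamma\,w(\alpha,\beta,\gamma-1).$$
This is also the coefficient on the right side.

For $(p,q)=(1,1)$, the identity $2s_1=-s_2t_3-s_3t_2$ reduces us to the previous case, and we obtain $-\frac12(\beta+\gamma+2)\,w(\alpha,\beta,\gamma)$. The monomial has $d_1-\frac12(\beta+\gamma)$ columns equal to $(2,0,0)$, so the right side gives the same value. The other cases follow by symmetry. ∎

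The signs found in Theorem 3.1 of [Wilson 06] can be read off from these two coefficients.

**Theorem 2.2.** *If some non-zero quadratic form vanishes at $e_1,e_2,e_3$ and at $v_1,\dots,v_r\in\mathbf C^3$, then $S=Q^2$ at $(v_1,\dots,v_r)$.*

*Proof.* Let the form be $\chi(x)=\sum\chi_{ij}x_ix_j$, with $(\chi_{ij})$ symmetric. When Theorem 2.1 is contracted with $\chi_{pq}$, only the term $j=0$ survives, so $\sum\chi_{pq}B_{pq}=36\,Q\,\chi(x)$. Lemma 1.1 of [Wilson 06] states that every ternary cubic satisfies
$$\tfrac12\sum_{p,q}B_{pq}\,\frac{\partial^2B_{ij}}{\partial x_p\partial x_q}=6^4S\,x_ix_j .$$
Contracting this with $\chi_{ij}$ gives $36^2Q^2\chi=6^4S\chi$. ∎

The hypothesis always holds if there are at most two distinct tridegrees. For instance, six equations of tridegree $(1,1,1)$ in $(\mathbf P^3)^3$ give $Q=2100$ and $S=2100^2$.

## 3. POSITIVITY OF THE HESSIAN.

**Theorem 3.1.** *For every $d$ we have $3K\succeq QF$, that is, $H\succeq72\,QF\succeq0$. The constant is best possible, as equality holds for $d=(1,1,1)$.*

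*Proof.* Apply Proposition 1.2 to $3K-QF$. Since $n=3$, we need only consider monomials whose columns all equal $(1,1,1)$. Up to symmetry, the weight condition leaves two of these for each $k\ge1$:

(i) $\xi=(1,1,1)$, $r=3k-3$, $d=(k,k,k)$;

(ii) $\xi=(3,0,0)$, $r=3k-2$, $d=(k+1,k,k)$.

By (0.1), both have the same coefficient $\kappa_k$ in $K$. Namely, for a generic $3\times3$ matrix $Z$, the number $6\kappa_k$ is the coefficient of $\prod Z_{lp}^k$ in $(\det Z)^2(\operatorname{per}Z)^{3k-2}$.

Each entry of $Z$ lies on one even and one odd permutation, and every such pair of permutations shares one entry. So a sequence of $3k$ permutations contributes exactly when, for some $i$, each even permutation occurs $i$ times and each odd one $k-i$ times. Put $\nu=2i-k$. Over these sequences, the product of the first two signs has mean $(9\nu^2-3k)/(3k(3k-1))$. Therefore
$$\kappa_k=\frac{(3k-2)!}{2\,k!^3}\,(3\sigma_2-k\sigma_0),\qquad\text{where}\quad\sigma_l=\sum_{i=0}^k\binom ki^3\nu^l .$$

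Let $W=w(k-1,k-1,k-1)$, which equals $\sigma_2/(2k^3)$ by (1.2) and (1.3). The coefficients of the monomials (i) and (ii) in $QF$ are
$$A_k=6\,\frac{(3k-3)!}{(k-1)!^3}\,W=\frac{3\,(3k-3)!}{k!^3}\,\sigma_2,\qquad A'_k=\frac{(3k-2)!}{(k-2)!\,k!^2}\,w(k-2,k,k),$$
with $A_1'=0$. For $k=1$ and $k=2$, the triple $(3\kappa_k,A_k,A'_k)$ is $(6,6,0)$ and $(18,18,6)$ respectively. It now suffices to show, for $k\ge3$, that $A'_k\le\frac32A_k$ and $A_k\le2\kappa_k$.

Two applications of (1.4) give
$$(2k+2)\,w(k-2,k,k)=4(k-1)\,w(k-2,k,k-2)+2kW,\qquad 2kW\ge2(k-1)\,w(k,k-2,k-2).$$
Since $w$ is symmetric, $w(k-2,k,k)\le3W$. Hence $A'_k/A_k\le(3k-2)(k-1)/(2k^2)\le\frac32$.

The inequality $A_k\le2\kappa_k$ is equivalent to
$$9(k-1)\sigma_2\ge k(3k-2)\sigma_0.\tag{3.1}$$
It holds for $k=3$, where $\sigma_0=56$ and $\sigma_2=72$. Suppose that $k\ge4$. The quantity $i^3\binom ki^3=k^3\binom{k-1}{i-1}^3$ is an even function of $\nu-1$, so $\sum_i\binom ki^3(k+\nu)^3(\nu-1)^l=0$ for odd $l$. The $\sigma_l$ with $l$ odd vanish. With $\rho=k^2-3k+1$, the cases $l=1$ and $l=3$ therefore read
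$$\sigma_4+3k(k-1)\sigma_2=k^3\sigma_0,\qquad \sigma_6+3\rho(\sigma_4-k\sigma_2)=k^3\sigma_0 .$$
Eliminating $\sigma_4$ and using $\sigma_6\ge0$, we obtain
$$(3k-2)\,\sigma_2\ge k^2\Big(1-\frac1{3\rho}\Big)\sigma_0 .$$
This implies (3.1) provided that $\rho(3k-4)\ge3k(k-1)$, which holds because $\rho\ge k+1$. ∎

**Corollary 3.2.** *If some $d_p=1$, then $S\succeq0$ and $D\succeq0$. For arbitrary $d$, a monomial has non-negative coefficient in $S$, or in $D$, if there are indices $p\ne q$ with $\mu_{jp}\mu_{jq}=0$ for all $j$.*

*Proof.* We have $Q^2\succeq0$ and $9K^2-Q^2F^2=(3K-QF)(3K+QF)\succeq0$, so it is enough to be able to replace $S$ by $Q^2$. For the second claim, set to zero those coordinates of the $v_j$ which are absent from the monomial, and apply Theorem 2.2 to the form $x_px_q$. If $d_p=1$, the weights show that neither $S$ nor $Q$ involves the $v_{jp}$. The same form then gives $S=Q^2$ identically. ∎

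## 4. POSITIVITY OF $S$ AND $D$ FOR ALL LARGE MONOMIALS.

**Theorem 4.1.** *There is an effectively computable $r_0$ with the following property. For every $d$, each admissible monomial with at least $r_0$ columns which are not pure has positive coefficient in $S$, respectively non-negative coefficient in $D$.*

We use the Fourier method familiar from local limit theorems [Petrov 75]. The difficulty is that the columns may accumulate in one direction only. In that case the limit is not Gaussian, and its sign has to be found exactly. We begin with the cubics which arise as limits.

Let $g=g_0X^3+3g_1X^2Z+3g_2XZ^2+g_3Z^3$ and $\ell=g_0X+g_1Z$. Put $h=h_0X^2+h_1XZ+h_2Z^2$, where
$$h_0=g_1^2-g_0g_2,\qquad h_1=g_1g_2-g_0g_3,\qquad h_2=g_2^2-g_1g_3 .$$

**Lemma 4.2.** *The cubic $f=g-3Y^2\ell$ has $S(f)=h_0^2$ and $D(f)|_{Y=0}=UV$, where $V=U+2h_0g$ and*
$$U=2g_0h_0X^3+3g_0h_1X^2Z+6g_0h_2XZ^2+(3g_1h_2-g_3h_0)Z^3 .$$

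*Proof.* We may assume $g_0\ne0$. After the substitution $X\mapsto X-g_1Z/g_0$, the only coefficients of $f$ which remain are $a_{300}$, $a_{003}$, $a_{120}=-g_0$ and $a_{102}=-h_0/g_0$. The only monomial of weight $(4,4,4)$ in these is $a_{120}^2a_{102}^2$, so $S=h_0^2$. On $Y=0$ the Hessian matrix is block diagonal, and $K=\ell h$. Hence $D=(3\ell h-h_0g)(3\ell h+h_0g)$ there. Expanding the first factor, using $g_0h_2-g_1h_1+g_2h_0=0$, gives $U$. ∎

Now let $g_l=\varepsilon_{k-l}$, where $\varepsilon_l$ is the $l$-th elementary symmetric polynomial in $c_1,\dots,c_m$. Write $U_l$ and $V_l$ for the coefficients of $X^{3-l}Z^l$ in $U$ and $V$; they have degree $3k-2-l$. We call a cubic expression in the $g_l$ *full* if every monomial in the $c_j$ of its degree, with exponents at most $3$, has positive coefficient.

**Lemma 4.3.** *For $k\ge1$, every monomial of degree $4k-4$ with exponents at most $4$ has positive coefficient in $h_0^2$. For $k\ge2$ we have $U\succeq0$, and $U_0$, $U_3$ and all the $V_l$ are full.*

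*Proof.* Consider monomials of the appropriate degree with exponents at most $2$. One with $2u$ exponents equal to $1$ has coefficient $\binom{2u}u-\binom{2u}{u+1}>0$ in $h_0$ or $h_2$. One with $2u+1$ such exponents has coefficient $\binom{2u+1}{u+1}-\binom{2u+1}{u+2}>0$ in $h_1$.

Any monomial with exponents at most $s$ is a product of $s$ squarefree monomials whose degrees differ by at most one: list its letters in order and deal them cyclically into $s$ piles. This proves the claim about $h_0^2$. It also shows that $g_0h_0$, $g_1h_0$ and $g_2h_0$ are full for $k\ge2$.

It remains to show that
$$T_k=U_3=3g_1g_2^2-4g_1^2g_3+g_0g_2g_3$$
is full. We use induction on $k$, starting from $T_2=3\varepsilon_1$. A squarefree monomial has coefficient
$$\frac{(3k-5)!\,(2k+2)}{(k-2)!\,(k-1)!\,k!}>0$$
in $T_k$. For the other monomials, adjoin a variable $c$ and pass from $k$ to $k+1$. This replaces $g_l$ by $cg_l+g_{l-1}$, where $g_{-1}=\varepsilon_{k+1}$. Hence
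$$[c^3]\,T_{k+1}=T_k,\qquad [c^2]\,T_{k+1}=\sum_l g_{l-1}\,\partial T_k/\partial g_l .$$

Let $\mathcal D=\sum_j(3c_j-c_j^2\,\partial/\partial c_j)$. From $\sum_j(c_j-c_j^2\,\partial/\partial c_j)\varepsilon_l=(l+1)\varepsilon_{l+1}$ we get $\mathcal DT_k=\sum_l(k+1-l)g_{l-1}\,\partial T_k/\partial g_l$. Direct differentiation gives $\sum_l l\,g_{l-1}\,\partial T_k/\partial g_l=6g_0h_2$. Therefore
$$(k+1)\,[c^2]\,T_{k+1}=\mathcal DT_k+6g_0h_2 .$$
Let $M'=\prod c_j^{\gamma_j}$ have degree $3k-4$ and exponents at most $3$. Its coefficient in $\mathcal DT_k$ is $\sum_{\gamma_j\ge1}(4-\gamma_j)\,[M'/c_j]\,T_k$, which is positive by induction. ∎

*Proof of Theorem 4.1.* Let $P=S$ and $n=4$, or $P=D$ and $n=6$. Let $M=x^\xi\prod v_j^{\mu_j}$ be admissible. By (1.1) we may assume that $M$ has no pure columns. Put $N_{pq}=\sum_j\mu_{jp}\mu_{jq}$, and permute the coordinates so that
$$N_{12}\ge N_{13}\ge N_{23}.$$

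*Step 1: an integral formula.* By (0.1) we have $P(f)=\Lambda^{\otimes n}\Theta$, where $\Theta$ is respectively
$$\Theta_S=\tfrac1{24}[123][124][134][234]\quad\text{or}\quad\tfrac14[123]^2[456]^2\prod_{l=1}^6(x\cdot z^{(l)})-\Theta_S\,(x\cdot z^{(5)})^3(x\cdot z^{(6)})^3 .$$
Every term contains four brackets. Put $\pi_\mu=[v^\mu]\prod_{l=1}^n(v\cdot z^{(l)})$, which is a sum of $\binom n\mu$ monomials. Then $[M]P$ is the mean, over the unit torus, of
$$[x^\xi]\Theta\cdot\prod_j\pi_{\mu_j}\cdot\prod_l(z^{(l)})^{-d}.$$
This function is unchanged if we scale one vector $z^{(l)}$. Since $M$ is admissible, it is also unchanged if we scale one coordinate in all the vectors simultaneously. We may therefore take $z^{(l)}=(1,e^{i\theta_l},e^{i\phi_l})$, with $\theta_n=\phi_n=0$ and the other angles in $[-\pi,\pi]$.

Write $\bar\theta$ for the mean of the $\theta_l$ and $|\theta|^2=\sum(\theta_l-\bar\theta)^2$, and similarly for $\phi$. Set
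$$\psi_\mu=\binom n\mu^{-1}\pi_\mu\,e^{-i(\mu_2\bar\theta+\mu_3\bar\phi)},\qquad\widetilde\Theta=[x^\xi]\Theta\cdot e^{-i((4+\xi_2)\bar\theta+(4+\xi_3)\bar\phi)} .$$
Then $[M]P$ is a positive multiple of
$$I=\int\widetilde\Theta\,\prod_j\psi_{\mu_j}\ d\theta\,d\phi .$$

*Step 2: uniform estimates.* If $\mu_1\mu_2>0$, then for each $l<n$ two of the terms of $\pi_\mu$ have ratio $e^{i\theta_l}$. If $\mu_1\mu_3>0$, the same is true for $e^{i\phi_l}$. Since $|1+e^{it}|\le2-t^2/5$ on $[-\pi,\pi]$, there is an absolute $\delta>0$ with
$$|\psi_\mu|\le\exp\big(-\delta(\mu_1\mu_2|\theta|^2+\mu_1\mu_3|\phi|^2)\big).\tag{4.1}$$

Moreover, $\psi_\mu$ is the average of $e^{iy}$ over $\binom n\mu$ real numbers $y$. These have mean zero and, by the formula for sampling without replacement, variance
$$\lambda_\mu=\frac{\mu_1\mu_2|\theta|^2+\mu_1\mu_3|\phi|^2+\mu_2\mu_3|\theta-\phi|^2}{n(n-1)} .$$
Each $y$ is $O(\lambda_\mu^{1/2})$, so $\psi_\mu=e^{-\lambda_\mu/2}+O(\lambda_\mu^{3/2})$. Decreasing $\delta$, we may assume that $e^{-\lambda_\mu/2}$ also satisfies the bound (4.1).

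Put $\lambda=\sum_j\lambda_{\mu_j}$ and $R^2=N_{12}|\theta|^2+N_{13}|\phi|^2$. The ordering of the $N_{pq}$ gives $R^2\le n(n-1)\lambda\le3R^2$. Now replace the $\psi_{\mu_j}$ by $e^{-\lambda_{\mu_j}/2}$ one at a time. The domain is bounded, so omitting one of the bounds (4.1) costs only a constant factor. We obtain
$$\prod_j\psi_{\mu_j}=e^{-\lambda/2}+O\Big(\max_j\lambda_{\mu_j}^{1/2}\cdot R^2e^{-\delta R^2}\Big),\tag{4.2}$$
with an absolute implied constant.

*Step 3: the case where $N_{13}$ is large.* Let $\Theta_0$ be obtained from $[x^\xi]\Theta$ by replacing $z^{(l)}$ with $(1,i\theta_l,i\phi_l)$ in the brackets, and with $(1,1,1)$ in the linear factors. Subtracting the first coordinate from the other two in each bracket shows that
$$\widetilde\Theta=\Theta_0+O\big(|\theta|^4|\phi|^4(|\theta|+|\phi|)\big),\qquad\Theta_0=O(|\theta|^4|\phi|^4).$$
Both $|\theta|+|\phi|$ and $\max_j\lambda_{\mu_j}^{1/2}$ are $O(RN_{13}^{-1/2})$. Outside the domain of integration, $R^2$ is at least a constant times $N_{13}$. Rescaling $\theta$ by $N_{12}^{1/2}$ and $\phi$ by $N_{13}^{1/2}$ in the error terms, we deduce from (4.2) that
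$$I=\int_{\mathbf R^{2n-2}}\Theta_0\,e^{-\lambda/2}\,d\theta\,d\phi+O\big((N_{12}N_{13})^{-(n+3)/2}N_{13}^{-1/2}\big).$$

A single $2\times2$ matrix, applied to all the pairs $(\theta_l,\phi_l)$, transforms $\lambda$ into $|\theta|^2+|\phi|^2$. It multiplies each bracket by its determinant. The main term is therefore a positive constant, depending only on $n$, times
$$(N_{12}N_{13}+N_{12}N_{23}+N_{13}N_{23})^{-(n+3)/2}\ \mathbf E\,\Theta_0 .\tag{4.3}$$
As $\Theta_0$ is translation invariant, the expectation may be taken over independent standard normal variables $\theta_l,\phi_l$, $1\le l\le n$.

By the symbolic formula, $\mathbf E\,\Theta_0$ is the coefficient of $x^\xi$ in $P(f)(x_1+x_2+x_3,0,0)$, where
$$f=\mathbf E\,(X+i\theta_1Y+i\phi_1Z)^3=X^3-3XZ^2-3XY^2 .$$
Lemma 4.2 gives $S(f)=1$ and $D(f)(X,0,0)=8X^6$. Thus $\mathbf E\,\Theta_0\ge1$. The sum in parentheses in (4.3) is at most $3N_{12}N_{13}$, so there is a computable $N_0$ such that $I>0$ whenever $N_{13}\ge N_0$.

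*Step 4: the case $N_{13}<N_0$.* No column is pure, so each column with $\mu_{j3}>0$ contributes to $N_{13}+N_{23}$. There are therefore $m<2N_0$ such columns. Number them $1,\dots,m$, and put $\gamma_j=\mu_{j3}$ and $k=d_3\ge1$. There are only finitely many possibilities for these columns and for $\xi$, and they determine $k$. Fix one possibility.

Put $N=\sum_{j>m}\mu_{j1}\mu_{j2}$, so that $N\ge r-2N_0$. Applied to the columns with $j>m$, formula (4.2) gives
$$\prod_{j>m}\psi_{\mu_j}=e^{-N|\theta|^2/(2n(n-1))}+O\big(N|\theta|^3e^{-\delta N|\theta|^2}\big).$$
Let $\omega_l=e^{i\phi_l}$. Define $\Theta_1$ like $\Theta_0$, but using $(1,i\theta_l,\omega_l)$ in the brackets and $(1,1,\omega_l)$ in the linear factors. Up to a positive constant, the rest of the integrand is
$$\Theta_1\prod_{j\le m}\varepsilon_{\gamma_j}(\omega_1,\dots,\omega_n)\prod_l\omega_l^{-k}+O(|\theta|^5).$$
Its leading term has degree four in $\theta$, and is invariant under translations of $\theta$ and of $\phi$. Rescaling $\theta$ alone, we find
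$$I=N^{-(n+3)/2}\big(C\,\Gamma+O(N^{-1/2})\big),\qquad C>0 .$$
Here $\Gamma$ is the mean of the leading term over independent standard normal $\theta_l$ and uniform $\phi_l$. By the symbolic formula, $\Gamma$ is the coefficient of $x^\xi\prod_{j\le m}c_j^{\gamma_j}$ in $P(f)(x_1+x_2,0,x_3)$, where now
$$f=[\omega^k]\ \mathbf E\,(X+i\theta_1Y+\omega Z)^3\prod_{j\le m}(1+c_j\omega).$$
This is the cubic of Lemma 4.2, with $g_l=\varepsilon_{k-l}(c_1,\dots,c_m)$. Whenever $\Gamma>0$, we have $I>0$ for all $r$ beyond a computable bound.

*Step 5: the sign of $\Gamma$.* For $P=S$, Lemmas 4.2 and 4.3 give $\Gamma>0$ at once.

Let $P=D$. If $k=1$ then $[M]D\ge0$ by Corollary 3.2, so assume that $k\ge2$. Put $s=\xi_3$. Then $1\le\gamma_j\le5$ and $\sum\gamma_j=6k-4-s\ge2$. By Lemma 4.3, we have $\Gamma>0$ as soon as $\prod c_j^{\gamma_j}$ occurs in $U_0V_s$ (if $s\le3$) or in $U_3V_{s-3}$ (if $s\ge3$). In either case the two factors are full, and their degrees differ by $\min(s,6-s)$.

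Split each $\gamma_j$ as $\gamma_j'+\gamma_j''$, with both parts between $0$ and $3$. The sum $\sum(\gamma'_j-\gamma_j'')$ then takes all the values $-t,-t+2,\dots,t$, where $t=\sum\min(\gamma_j,6-\gamma_j)$. We have $t\ge1$ and $t\equiv s\pmod2$. So the required splitting exists unless $s=3$ and $t=1$.

In that case $m=1$ and $\gamma_1=6k-7$, which forces $k=2$ and $\gamma_1=5$. The first column is then nearly pure. By (1.1), $[M]D$ is a non-negative combination of coefficients of $D_{(d_1,d_2,1)}$, and these are non-negative by Corollary 3.2.

We take for $r_0$ the largest of the finitely many bounds from Step 4. ∎

**Corollary 4.4.** *There is a computable $d_0$ such that each of Wilson's two conjectures is equivalent to its single case $d=(d_0,d_0,d_0)$. To prove $S\succeq0$ for all $d$, it suffices to check the monomials with fewer than $r_0$ columns, each a permutation of $(2,2,0)$ or $(2,1,1)$.*

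*Proof.* Up to the order of the columns and the deletion of pure ones, Theorem 4.1 leaves only finitely many monomials. By adding pure columns we can place them all in one case $(d_0,d_0,d_0)$. The last assertion follows from Theorem 4.1 and Proposition 1.2. ∎

## 5. CONCLUDING REMARKS.

The proof also gives the size of the coefficients. As the second largest of the $N_{pq}$ tends to infinity, Step 3 shows that $[M]S$ is asymptotic to an absolute constant times
$$(N_{12}N_{13}+N_{12}N_{23}+N_{13}N_{23})^{-7/2}\prod_j\binom4{\mu_j}.$$
In the same range, the ratio of corresponding coefficients of $6^6SF^2$ and $9H^2$ tends to $1/9$. In the formula of Section 0, this ratio corresponds to curvature $-2$.

Small monomials behave differently. Take $d=(2,2,2)$, $v_1=(1,\tau,0)$, $v_2=(0,1,1)$ and $v_3=(1,0,1)$. Then
$$S=1+\tau+\tau^3+\tau^4,\qquad Q=1+\tfrac12\tau+\tau^2 .$$
So $S\ne Q^2$ in general, and the strict positivity in Theorem 4.1 does need a threshold. The missing term $\tau^2$ is one of the two vanishing coefficients recorded in [Wilson 06]. We have not evaluated $r_0$, and the estimates of Section 4 are unlikely to bring it within the range $d_p\le5$ checked there. The finite set of cases in Corollary 4.4 is what remains of the two conjectures.
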